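\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Koo}{\mathcal{K}^n_{oo}}
\newcommand{\ee}{\varepsilon}

\begin{document}

\title[The best constant in the $K$-divisibility theorem]{Coefficient sets, $M$-addition, and the best constant in the $K$-divisibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $K$-divisibility theorem of Brudnyi and Krugljak holds with a constant that does not depend on the Banach couple. It is shown that the best such constant is $3.5911\ldots$, the root of $\gamma\log\gamma=\gamma+1$, and that for couples of Banach function lattices it is $e$. The previous upper bounds were $3+2\sqrt2$ and $4$, respectively.

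The problem is treated as one about two convex sets and a planar set $M$ of coefficients, in a way that resembles the description of Orlicz addition as $M$-addition by Gardner, Hug, and Weil. The same method gives a reverse distributive law for intersection and Minkowski addition of convex bodies. Its constant depends only on the asymmetry of the bodies and is the best possible that is independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction}

The real method of interpolation, which goes back to Gagliardo, Lions, and Peetre, is built on the $K$-functional
$$
K(t,x)=\inf\{\|y\|_{A_0}+t\|z\|_{A_1}: x=y+z,\ y\in A_0,\ z\in A_1\}
$$
of a Banach couple $(A_0,A_1)$, where $t>0$ and $x\in A_0+A_1$; see \cite{BL}. In 1981, Brudnyi and Krugljak \cite{BK81} found the property of this functional on which much of the later theory rests. Their \emph{$K$-divisibility theorem} says that there is a constant $\gamma$ with the following property. If $\omega_1,\omega_2,\dots$ are nonnegative concave functions on $(0,\infty)$ such that
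\begin{equation}\label{hyp}
\sum_j\omega_j(1)<\infty\quad\text{and}\quad K(t,x)\le\sum_j\omega_j(t)\quad\text{for all }t>0,
\end{equation}
then there are $x_1,x_2,\ldots\in A_0+A_1$ such that
\begin{equation}\label{conc}
x=\sum_jx_j\quad\text{and}\quad K(t,x_j)\le\gamma\,\omega_j(t)\quad\text{for all $j$ and all }t>0.
\end{equation}
Among its consequences is the description of all $K$-monotone spaces by the real method. The monograph \cite{BK91} gives a full account.

The infimum of the admissible $\gamma$ is the \emph{$K$-divisibility constant} $\gamma(A_0,A_1)$ of the couple, and it is an old problem to find its supremum over all couples. Cwikel \cite{Cw84} obtained the upper bound $8$, and Cwikel, Jawerth, and Milman \cite{CJM} lowered this to $3+2\sqrt2=5.828\ldots$, the best general bound known to us. It has been suggested that $4$ should suffice; see \cite{BK91} and the discussion in \cite{Cw03}. For couples of Banach function lattices, the bound $4$ was proved by Cwikel \cite{Cw03}, following work with Keich \cite{CK}. Less is known from below. The largest lower bound we are aware of is about $1.52$ and comes from examples of Podogova and Shvartsman. These are reviewed by Ameur and Cwikel \cite{AC}, who compute or estimate the constant for several couples of low dimension.

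Here we solve the problem in both settings. For $s\ge0$, let
\begin{equation}\label{gammas}
\gamma_s=\min_{r>1}\frac{r+s}{\log r}.
\end{equation}
Differentiation shows that the minimum is attained at $r=\gamma_s$, so $\gamma_s$ is the root of $\gamma\log\gamma=\gamma+s$. In Theorem~\ref{main}, we prove that
$$
\max\gamma(A_0,A_1)=\gamma_1=3.5911\ldots,
$$
the maximum being over all Banach couples, and that the maximum over couples of Banach function lattices is $\gamma_0=e$.

Our approach has a parallel in convex geometry. Gardner, Hug, and Weil \cite{GHW14} showed that their Orlicz sum of convex sets $C_0$ and $C_1$ containing the origin is an $M$-sum
$$
C_0\oplus_MC_1=\bigcup_{(a,b)\in M}(aC_0+bC_1)
$$
in the sense of Protasov \cite{Pro} and \cite{GHW13}. Questions about the operation thereby become questions about a planar set $M$ of coefficients, in which $C_0$ and $C_1$ no longer appear. We adopt the language of $M$-sums. In Section~\ref{Madd}, we observe that $K$-divisibility concerns the companion operation
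$$
C_0\sqcap_MC_1=\bigcap_{(a,b)\in M}(aC_0+bC_1).
$$
For compact convex $M$, the $M$-sum is Minkowski additive in $M$. The companion operation is not, and the $K$-divisibility constant measures by how much it fails. Theorem~\ref{bodies} states that if $C_0$ and $C_1$ are convex bodies containing the origin in their interiors and $-C_i\subset sC_i$ for $i=0,1$, then
$$
\sum_{j=1}^m\left(C_0\sqcap_{M_j}C_1\right)\subset C_0\sqcap_{M_1+\cdots+M_m}C_1\subset\gamma_s\sum_{j=1}^m\left(C_0\sqcap_{M_j}C_1\right),
$$
and that no smaller constant works in all dimensions.

The upper bounds are proved in the coefficient plane. In Section~\ref{Round}, we round the set of coefficients belonging to $x$, known in interpolation theory as its Gagliardo diagram, to a geometric grid, and we keep only the minimal grid points. One grid gives the bounds $3+2\sqrt2$ and $4$ again. The gain comes from averaging over shifted grids, which is possible because our estimate is linear in the two rounded coordinates. The result is a sharp form of the strong fundamental lemma of \cite{Cw84} and \cite{CJM}. In Section~\ref{Div}, we pass from that lemma to $K$-divisibility along the known route through weighted $\ell_1$ couples. Matching examples are constructed in Section~\ref{Extremal}, and the conclusions are drawn in Section~\ref{Best}.

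Shifting a geometric grid at random is a standard device in search theory and online computation. The number $1+\gamma_1$ is the optimal randomized ratio for searching a line \cite{BN}, \cite{KRT}, and $4$ and $e$ are the optimal deterministic and randomized ratios for online bidding \cite{CKNY}. These one-dimensional problems suggested both the averaging and the examples, although no result about them is used.

\section{Definitions and preliminaries}\label{prelim}

Throughout, $X$ is a real Banach space with origin $o$; complex spaces are regarded as real ones. A \emph{pair} in $X$ consists of two closed bounded convex sets $C_0$ and $C_1$, each containing $o$, such that $C_0+C_1$ is a neighborhood of $o$. We write $\Koo$ for the class of compact convex sets in $\R^n$ with $o$ in their interiors. It is convenient to put $\infty\cdot C_i=X$.

For $s\ge1$, let $\cP_s$ be the class of pairs such that $-C_i\subset sC_i$ for $i=0,1$. The symbol $\cP_0$ has a separate meaning. A set $C$ of measurable functions on a measure space, identified when equal almost everywhere, is \emph{solid} if it contains every measurable $v$ with $|v|\le|y|$ for some $y\in C$. A \emph{Banach function lattice} is a Banach space of such functions whose unit ball is solid. Then $\cP_0$ is the class of pairs of solid sets in a Banach function lattice. For example, two $1$-unconditional bodies in $\R^n$, that is, bodies symmetric in each coordinate hyperplane, form a pair in $\cP_0$. We always assume that $s=0$ or $s\ge1$.

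The \emph{coefficient set} of $x\in X$ with respect to a pair $(C_0,C_1)$ is
$$
\Gamma(x)=\{(a,b)\in[0,\infty)^2:x\in aC_0+bC_1\}.
$$
It is nonempty and convex, and it contains every point that is coordinatewise larger than one of its points. For $t>0$, let
\begin{equation}\label{Kdef}
K(t,x)=\inf\{a+tb:(a,b)\in\Gamma(x)\}.
\end{equation}
For fixed $t$, the function $K(t,\cdot)$ is sublinear and lies between two positive multiples of the norm of $X$. In particular, it is continuous. It follows that if $\sum_iK(1,u_i)<\infty$, then $\sum_iu_i$ converges absolutely and
\begin{equation}\label{subadd}
K\Bigl(t,\sum_iu_i\Bigr)\le\sum_iK(t,u_i).
\end{equation}

We denote by $\gamma(C_0,C_1)$ the infimum of all $\gamma$ such that \eqref{hyp} implies \eqref{conc}, with convergence in $X$. The functions $\omega_j$ are allowed to vanish identically, so finite families are included. Requiring them to be positive would not change the constant, since zero terms can be replaced by small multiples of a nonzero one and the corresponding $x_j$ merged. Recall that a nonnegative concave function $\omega$ on $(0,\infty)$ is increasing (in the weak sense) and satisfies $\omega(t)\le\max\{1,t\}\,\omega(1)$.

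Given a Banach couple $(A_0,A_1)$, let $X=A_0+A_1$ and let $C_i$ be the closure in $X$ of the unit ball of $A_i$. Then $(C_0,C_1)\in\cP_1$. The usual $K$-functional is continuous on $X$, so it is at most $a$ on $aC_0$ and at most $tb$ on $bC_1$. It therefore agrees with \eqref{Kdef}, and $\gamma(A_0,A_1)=\gamma(C_0,C_1)$. If $A_0$ and $A_1$ are Banach function lattices on the same measure space, then so is $X$, and $(C_0,C_1)\in\cP_0$. Indeed, if $|v|\le|y|$ and $y_k\to y$ in $X$, then $\min\{|v|,|y_k|\}\,\mathrm{sgn}\,v\to v$, so the closure of a solid set is solid.

Finally, for $a,b\in[0,\infty]$, not both infinite, let
$$
\psi_{a,b}(t)=\min\{a,tb\}.
$$
If $u\in aC_0\cap bC_1$, then $K(t,u)\le\psi_{a,b}(t)$ for all $t>0$.

\section{$M$-addition and coefficient sets}\label{Madd}

In this section, $C_0,C_1\in\Koo$ and $M$ is a nonempty subset of $[0,\infty)^2$. By definition,
\begin{equation}\label{meets}
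x\in C_0\oplus_MC_1\iff M\cap\Gamma(x)\ne\emptyset,\qquad x\in C_0\sqcap_MC_1\iff M\subset\Gamma(x).
\end{equation}

Let $\varphi:[0,\infty)^2\to[0,\infty)$ be convex and increasing in each variable, with $\varphi(0,0)=0$ and $\varphi(1,0)=\varphi(0,1)=1$. The \emph{Orlicz sum} $C_0+_\varphi C_1$ is the convex body whose support function is
$$
\inf\{\lambda>0:\varphi(h_{C_0}/\lambda,h_{C_1}/\lambda)\le1\},
$$
where $h_C$ denotes the support function of $C$. By \cite[Theorem~5.3]{GHW14},
\begin{equation}\label{OrlM}
C_0+_\varphi C_1=C_0\oplus_{M_\varphi}C_1,
\end{equation}
where $M_\varphi$ is the part in $[0,\infty)^2$ of the polar of $\{(p,q):\varphi(|p|,|q|)\le1\}$. Thus the planar set $\Gamma(x)$ records which Orlicz sums contain $x$. For instance, $K(t,\cdot)$ is the gauge of the Orlicz sum of $C_0$ and $t^{-1}C_1$ for $\varphi=\max$.

When $M$ is compact and convex, the support function of $C_0\oplus_MC_1$ is $h_M(h_{C_0},h_{C_1})$, which is additive in $M$. For $\sqcap_M$, the role of $h_M$ is taken by the nonnegative concave function
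$$
\omega_M(t)=\inf\{a+tb:(a,b)\in M\},
$$
which also satisfies $\omega_{M+M'}=\omega_M+\omega_{M'}$.

\begin{lem}\label{dict}
A point $x$ belongs to $C_0\sqcap_MC_1$ if and only if $K(t,x)\le\omega_M(t)$ for all $t>0$. In particular, for $a,b\in(0,\infty)$, we have $x\in aC_0\cap bC_1$ if and only if $K(t,x)\le\psi_{a,b}(t)$ for all $t>0$.
\end{lem}

\begin{proof}
If $M\subset\Gamma(x)$, the inequality follows from \eqref{Kdef}. Suppose that $(a,b)\in M\setminus\Gamma(x)$. Since $C_0$ and $C_1$ are compact, $\Gamma(x)$ is closed. By separation, there are $\lambda,\mu\in\R$ such that
$$
\lambda a+\mu b<\inf\{\lambda a'+\mu b':(a',b')\in\Gamma(x)\}.
$$
We have $\lambda,\mu\ge0$, because $\Gamma(x)+[0,\infty)^2=\Gamma(x)$. Adding a small positive number to $\lambda$ and $\mu$ preserves the inequality, so we may assume that both are positive. Then $\omega_M(t)<K(t,x)$ for $t=\mu/\lambda$. The second statement is the case $M=\{(a,0),(0,b)\}$.
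\end{proof}

\section{Rounding a coefficient set}\label{Round}

Fix a pair $(C_0,C_1)$ in $X$, a point $x\in X$, and $r>1$. A \emph{grid} is a set of the form
$$
G=\{0\}\cup\{\lambda r^l:l\in\Z\},
$$
where $\lambda>0$. For $a\ge0$, let $R_G(a)$ be the least element of $G$ that is at least $a$. The plane is ordered coordinatewise.

\begin{lem}\label{minimal}
Every point of $\Gamma(x)\cap G^2$ is greater than or equal to a minimal point of this set. The minimal points can be listed as $(a_i,b_i)$, $i\in I$, where $I$ is a finite or infinite interval in $\Z$, in such a way that
\begin{equation}\label{lacunary}
a_{i-1}\le a_i/r\quad\text{and}\quad b_i\le b_{i-1}/r
\end{equation}
whenever $i-1,i\in I$.
\end{lem}

\begin{proof}
Let $(a,b)\in\Gamma(x)\cap G^2$. If the set $\{a'\in G:(a',b)\in\Gamma(x)\}$ contains arbitrarily small positive numbers, then $x\in bC_1$, since $C_0$ is bounded and $bC_1$ is closed, and so the set contains $0$. Hence it has a least element $a'$ in any case. Similarly, there is a least $b'\in G$ such that $(a',b')\in\Gamma(x)$, and $b'\le b$. If $(a'',b'')\in\Gamma(x)\cap G^2$ and $(a'',b'')\le(a',b')$, then $(a'',b)\in\Gamma(x)$. This gives $a''=a'$, and then $b''=b'$. Thus $(a',b')$ is minimal.

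Distinct minimal points have distinct first coordinates. List them so that these increase; the second coordinates then strictly decrease. Suppose that $(a,b)$ lies strictly between $(a',b')$ and $(a'',b'')$ in this list, where $a'<a''$. Then $a,b>0$, so $G\cap[b,b']$ and $G\cap[a,a'']$ are finite. Therefore only finitely many minimal points lie between any two, and the list can be indexed by an interval in $\Z$. The inequalities \eqref{lacunary} hold because the coordinates are distinct elements of $G$.
\end{proof}

A \emph{representation} of $x$ is a finite or countable family of triples $(u_i,p_i,q_i)$, where $p_i,q_i\in[0,\infty]$ are not both infinite, such that
$$
u_i\in p_iC_0\cap q_iC_1,\qquad\sum_i\psi_{p_i,q_i}(1)<\infty,\qquad\text{and}\qquad x=\sum_iu_i.
$$
The last series then converges absolutely.

\begin{lem}\label{onegrid}
Let $(C_0,C_1)\in\cP_s$ and let $G$ be a grid. There is a representation of $x$ such that
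\begin{equation}\label{gridbound}
\sum_i\psi_{p_i,q_i}(t)\le\frac{r+s}{r-1}\bigl(R_G(a)+tR_G(b)\bigr)
\end{equation}
for all $(a,b)\in\Gamma(x)$ and $t>0$.
\end{lem}

\begin{proof}
Let $(a_i,b_i)$, $i\in I$, be as in Lemma~\ref{minimal}, and write $x=y_i+z_i$, where $y_i\in a_iC_0$ and $z_i\in b_iC_1$. If $I$ has a least element $i_0$, put
$$
a_{i_0-1}=0,\qquad b_{i_0-1}=\infty,\qquad y_{i_0-1}=o,\qquad z_{i_0-1}=x.
$$
If $I$ has a greatest element $i_1$, put
$$
a_{i_1+1}=\infty,\qquad b_{i_1+1}=0,\qquad y_{i_1+1}=x,\qquad z_{i_1+1}=o.
$$
Let $J=I\cup(I+1)$, and for $i\in J$, define
$$
p_i=a_i+sa_{i-1}\quad\text{and}\quad q_i=b_{i-1}+sb_i.
$$

Let $(a,b)\in\Gamma(x)$. Since $(R_G(a),R_G(b))\in\Gamma(x)\cap G^2$, there is an $m\in I$ such that $a_m\le R_G(a)$ and $b_m\le R_G(b)$. By \eqref{lacunary},
$$
\sum_{i\in J,\,i\le m}p_i=a_m+(1+s)\sum_{i\in I,\,i<m}a_i\le\Bigl(1+\frac{1+s}{r-1}\Bigr)a_m=\frac{r+s}{r-1}\,a_m,
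$$
and in the same way,
$$
\sum_{i\in J,\,i>m}q_i=b_m+(1+s)\sum_{i\in I,\,i>m}b_i\le\frac{r+s}{r-1}\,b_m.
$$
Estimating $\psi_{p_i,q_i}(t)$ by $p_i$ for $i\le m$ and by $tq_i$ for $i>m$, we obtain \eqref{gridbound}. It remains to find the points $u_i$.

Suppose that $s\ge1$. For $i\in J$, let
$$
u_i=y_i-y_{i-1}=z_{i-1}-z_i.
$$
Since $-C_0\subset sC_0$ and $-C_1\subset sC_1$, we have $u_i\in p_iC_0\cap q_iC_1$. If $I$ is unbounded below, then $a_i\to0$ and hence $y_i\to o$ as $i\to-\infty$. If $I$ is unbounded above, then $b_i\to0$ and hence $y_i\to x$ as $i\to\infty$. In every case the series $\sum_iu_i$ telescopes to $x$.

Now suppose that $s=0$. By solidity, we may replace $x$ by $|x|$ and multiply by $\mathrm{sgn}\,x$ at the end, so assume that $x\ge0$. Replacing $y_i$ by $\min\{|y_i|,x\}$, and $z_i$ by $(x-|y_i|)^+\le|z_i|$, we may also assume that $0\le y_i\le x$. For $i\in I$, let $Y_i$ be the pointwise supremum of the $y_j$ with $j\in I$ and $j\le i$. Put $Y_{i_0-1}=o$ and $Y_{i_1+1}=x$ when these indices exist. For $i\in J$, we then have $Y_i=\max\{Y_{i-1},y_i\}$, so $u_i=Y_i-Y_{i-1}$ satisfies
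$$
0\le u_i\le y_i\quad\text{and}\quad u_i\le x-y_{i-1}=z_{i-1}.
$$
Hence $u_i\in a_iC_0\cap b_{i-1}C_1=p_iC_0\cap q_iC_1$. If $I$ is unbounded below, then $0\le Y_i\le\sum_{j\le i}y_j$, and the right-hand side tends to $o$ in norm as $i\to-\infty$, by \eqref{lacunary}. If $I$ is unbounded above, then $0\le x-Y_i\le z_i\to o$ as $i\to\infty$. Again the series telescopes to $x$.
\end{proof}

The minimal points change irregularly as the grid is shifted. However, they do not occur on the right-hand side of \eqref{gridbound}, which can therefore be averaged one coordinate at a time.

\begin{thm}\label{fund}
Let $(C_0,C_1)\in\cP_s$ and let $\gamma>\gamma_s$. Every $x\in X$ has a representation such that
\begin{equation}\label{fundeq}
\sum_i\psi_{p_i,q_i}(t)\le\gamma K(t,x)
\end{equation}
for all $t>0$.
\end{thm}

\begin{proof}
Choose $r>1$ attaining the minimum in \eqref{gammas}, and choose $N\in\N$ such that $r^{1/N}\gamma_s\le\gamma$. For $k=1,\dots,N$, let
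$$
G_k=\{0\}\cup\{r^{l+k/N}:l\in\Z\}.
$$
If $a>0$, the numbers $R_{G_1}(a),\dots,R_{G_N}(a)$ are, in some order, the $N$ smallest integer powers of $r^{1/N}$ that are at least $a$. The least of them is smaller than $r^{1/N}a$. Since $N(r^{1/N}-1)\ge\log r$, we get
\begin{equation}\label{average}
\frac1N\sum_{k=1}^NR_{G_k}(a)\le r^{1/N}a\,\frac{r-1}{N(r^{1/N}-1)}\le r^{1/N}\,\frac{r-1}{\log r}\,a.
\end{equation}
This also holds when $a=0$.

Take the representation of $x$ given by Lemma~\ref{onegrid} for each $G_k$, divide all of its triples by $N$, and collect the $N$ resulting families into one. This is a representation of $x$. By \eqref{gridbound} and \eqref{average}, it satisfies
$$
\sum_i\psi_{p_i,q_i}(t)\le r^{1/N}\,\frac{r+s}{\log r}\,(a+tb)\le\gamma(a+tb)
$$
for all $(a,b)\in\Gamma(x)$ and $t>0$. Now take the infimum over $\Gamma(x)$.
\end{proof}

\begin{rem}
With a single grid and the estimate $R_G(a)\le ra$, the constant would be $\min_{r>1}r(r+s)/(r-1)$. This equals $3+2\sqrt2$ when $s=1$ and $4$ when $s=0$, the bounds of \cite{CJM} and \cite{Cw03}.
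\end{rem}

\section{Mixed areas and $K$-divisibility}\label{Div}

The next lemma amounts to the known fact that weighted $\ell_1$ couples are $K$-divisible with constant $1$; compare \cite{SS} and \cite{BK91}. We include a proof, since no loss in the constant can be allowed.

Let $\cG$ be the set of finite sums
$$
g(t)=\sum_l\nu_l\min\{t_l,t\},
$$
where $\nu_l\ge0$ and $t_l>0$. These are precisely the concave piecewise linear functions on $[0,\infty)$, with finitely many pieces, that vanish at $0$ and are eventually constant. In particular, $\cG$ is closed under finite minima. For such a $g$ and any function $\omega$ on $(0,\infty)$, put
$$
\langle g,\omega\rangle=\sum_l\nu_l\,\omega(t_l).
$$
Clearly $\langle g,h\rangle=\langle h,g\rangle$ for $g,h\in\cG$. (Up to a factor of $2$, this is the mixed area of the regions that the corresponding coefficient sets cut off from the quadrant.) We also have
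\begin{equation}\label{mono}
\langle g,\omega\rangle\le\langle g',\omega\rangle
\end{equation}
whenever $g,g'\in\cG$, $g\le g'$, and $\omega$ is nonnegative and concave. To see this, let $h\in\cG$ be the linear interpolant of $\omega$ at the nodes of $g$ and $g'$, with $h(0)=0$ and $h$ constant after the last node. Then $\langle g,\omega\rangle=\langle h,g\rangle\le\langle h,g'\rangle=\langle g',\omega\rangle$.

\begin{lem}\label{split}
Let $\psi_i=\psi_{p_i,q_i}$ be a finite or countable family, where $p_i,q_i\in(0,\infty]$ are not both infinite. Let $\omega_j$, $j\in\N$, be nonnegative concave functions on $(0,\infty)$ such that $\sum_j\omega_j(1)<\infty$ and $\sum_i\psi_i\le\sum_j\omega_j$. Then there are $c_{ij}\ge0$ such that
$$
\sum_jc_{ij}=1\quad\text{for all }i\qquad\text{and}\qquad\sum_ic_{ij}\psi_i\le\omega_j\quad\text{for all }j.
$$
\end{lem}

\begin{proof}
Assume first that $i$ and $j$ range over finite sets and that all $p_i$ and $q_i$ are finite. Write $\psi_i(t)=q_i\min\{\sigma_i,t\}$, where $\sigma_i=p_i/q_i$. Since $\omega_j$ is nonnegative, concave, and increasing, it suffices to obtain the inequality $\sum_ic_{ij}\psi_i\le\omega_j$ at the points $\sigma_k$. As $(c_{ij})$ ranges over the nonnegative matrices with row sums $1$, the arrays $\bigl(\sum_ic_{ij}\psi_i(\sigma_k)\bigr)_{j,k}$ form a compact convex set. Suppose that it misses the set of arrays $(w_{jk})$ with $w_{jk}\le\omega_j(\sigma_k)$ for all $j$ and $k$. By separation, there are $\lambda_{jk}\ge0$ such that
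\begin{equation}\label{sep}
\sum_i\min_j\sum_k\lambda_{jk}\psi_i(\sigma_k)>\sum_{j,k}\lambda_{jk}\,\omega_j(\sigma_k).
\end{equation}
Let $g_j(t)=\sum_k\lambda_{jk}\min\{\sigma_k,t\}$ and $g=\min_jg_j\in\cG$. By \eqref{mono}, the left-hand side of \eqref{sep} equals
$$
\sum_iq_i\,g(\sigma_i)=\Bigl\langle g,\sum_i\psi_i\Bigr\rangle\le\sum_j\langle g,\omega_j\rangle\le\sum_j\langle g_j,\omega_j\rangle.
$$
The last sum is the right-hand side of \eqref{sep}, a contradiction.

In general, index the $\psi_i$ by $\N$ or an initial segment of $\N$. For $N\in\N$, let $\psi_i^N$ be obtained from $\psi_i$ by replacing $p_i$ and $q_i$ with $\min\{p_i,N\}$ and $\min\{q_i,N\}$. Apply the finite case to the $\psi_i^N$ with $i\le N$ and the $N+1$ functions $\omega_1,\dots,\omega_N,\sum_{j>N}\omega_j$, to obtain numbers $c_{ij}^N$. Along a subsequence, $c_{ij}^N\to c_{ij}$ for all $i$ and $j$. Then $\sum_jc_{ij}\le1$, and $\sum_ic_{ij}\psi_i\le\omega_j$ by Fatou's lemma. Moreover, for $i,m\le N$, we have
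$$
\Bigl(1-\sum_{j\le m}c_{ij}^N\Bigr)\psi_i^N(1)\le\sum_{j>m}\omega_j(1).
$$
Let $N\to\infty$ and then $m\to\infty$. Since $\psi_i(1)>0$, we conclude that $\sum_jc_{ij}=1$.
\end{proof}

\begin{thm}\label{upper}
If $(C_0,C_1)\in\cP_s$, then $\gamma(C_0,C_1)\le\gamma_s$.
\end{thm}

\begin{proof}
Let $\gamma>\gamma_s$ and suppose that \eqref{hyp} holds. Take the representation of $x$ from Theorem~\ref{fund}, and discard the triples with $p_i=0$ or $q_i=0$, for which $u_i=o$. By \eqref{fundeq}, we can apply Lemma~\ref{split} to the functions $\psi_{p_i,q_i}$ and $\gamma\omega_j$. Let $x_j=\sum_ic_{ij}u_i$. By \eqref{subadd},
$$
K(t,x_j)\le\sum_ic_{ij}\psi_{p_i,q_i}(t)\le\gamma\,\omega_j(t).
$$
The double series $\sum_{i,j}c_{ij}u_i$ converges absolutely, so $\sum_jx_j=\sum_iu_i=x$.
\end{proof}

\section{Extremal pairs}\label{Extremal}

Let $N\ge2$, $\rho>1$, and $0<\delta\le\min\{1,\rho-1\}$. In this section we put
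$$
a_0=0,\quad a_i=\rho^i\quad(1\le i\le N),\qquad b_i=\delta^i\quad(0\le i\le N-1),\quad b_N=0,
$$
and for $k=1,\dots,N$,
$$
\alpha_k=a_k-a_{k-1}\quad\text{and}\quad\beta_k=\delta^{k-1}.
$$
We shall construct an $N$-dimensional space $E$ with a pair of convex bodies $(C_0,C_1)\in\cP_s$, whose gauges are denoted by $\|\cdot\|_0$ and $\|\cdot\|_1$, a point $x\in E$, and a linear functional $\ell$ on $E$ with the following properties.

\smallskip

\noindent(i) We have $(a_i,b_i)\in\Gamma(x)$ for $i=0,\dots,N$, and $\ell(x)=N$.

\smallskip

\noindent(ii) For all $y\in E$, we have $\ell(y)\le\|y\|_0/\log\rho$.

\smallskip

\noindent(iii) There is a $\Lambda$, independent of $\delta$, such that for all $y\in E$ and $k=2,\dots,N$,
$$
\ell(y)\le\frac{\rho^{1-k}}{\gamma_s\log\rho}\,\|y\|_0+\Lambda\,\delta^{2-k}\|y\|_1.
$$

\begin{ex}\label{exone}
Let $s\ge1$. Let $E=\{y\in\R^{N+1}:y_0+\cdots+y_N=0\}$, and define
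$$
\|y\|_0=\sum_{i=0}^Na_i(y_i^++sy_i^-)\quad\text{and}\quad\|y\|_1=\sum_{i=0}^Nb_i(y_i^-+sy_i^+),
$$
where $y_i^+$ and $y_i^-$ are the positive and negative parts of $y_i$. Both functions are sublinear and positive on $E\setminus\{o\}$, and they satisfy $\|-y\|\le s\|y\|$. Hence they are the gauges of a pair in $\cP_s$. With $e_0,\dots,e_N$ denoting the standard basis, let
$$
x=e_N-e_0\quad\text{and}\quad\ell(y)=\sum_{i=0}^Niy_i.
$$
Since $\|e_i-e_0\|_0=a_i$ and $\|e_N-e_i\|_1=b_i$, (i) holds. The inequality $i\log\rho\le\rho^i$ gives (ii).

To prove (iii), let $h=k-1+s/(\gamma_s\log\rho)$. For $y\in E$, we have $\ell(y)=\sum_i(i-h)y_i$. Suppose that $i\ge k-1$, and put $w=\rho^{i-k+1}\ge1$. By \eqref{gammas}, $\gamma_s\log w\le w+s$, so
$$
-sw\le\gamma_s\log w-s\le w.
$$
The middle expression equals $(i-h)\gamma_s\log\rho$. Moreover, $w=\rho^{1-k}a_i$, because $i\ge1$. Therefore
$$
(i-h)y_i\le\frac{\rho^{1-k}}{\gamma_s\log\rho}\,a_i(y_i^++sy_i^-).
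$$
If $i\le k-2$, then $b_i\ge\delta^{k-2}$ and $|i-h|\le\Lambda$, where $\Lambda=N+s/(\gamma_s\log\rho)$. Hence $(i-h)y_i\le\Lambda\delta^{2-k}b_i|y_i|$. Summing over $i$, we obtain (iii).
\end{ex}

The pair in Example~\ref{exone} is universal for the coefficients $(a_i,b_i)$. Suppose that in another pair in $\cP_s$ we have $x'=v_i+(x'-v_i)$, where $v_i\in a_iC_0'$ and $x'-v_i\in b_iC_1'$ for $i=0,\dots,N$. Then the linear map $y\mapsto\sum_iy_iv_i$ takes $x$ to $x'$, $C_0$ into $C_0'$, and $C_1$ into $C_1'$. Thus the example is the hardest case for these coefficients. This parallels the use of covariance under arbitrary linear maps in \cite{GHW13} and \cite{GHW14}.

\begin{ex}\label{extwo}
Let $s=0$, so that $\gamma_s=e$. Let $E=\R^N$, and define
$$
\|y\|_0=\sum_{k=1}^N\alpha_k\max_{i\ge k}|y_i|\quad\text{and}\quad\|y\|_1=\max_{1\le i\le N}\delta^{i-1}|y_i|.
$$
The unit balls of these norms are $1$-unconditional. Let $x=(1,\dots,1)$ and $\ell(y)=y_1+\cdots+y_N$. Splitting $x$ after its $i$th coordinate shows that (i) holds.

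Given $y\in E$, put $y_j^*=\max_{i\ge j}|y_i|$, $y_{N+1}^*=0$, and $d_j=y_j^*-y_{j+1}^*\ge0$. Then $\|y\|_0=\sum_jd_ja_j$. Using $e\log w\le w$ with $w=\rho^{j-k+1}$, we get
$$
\sum_{i\ge k}|y_i|\le\sum_{j\ge k}(j-k+1)d_j\le\frac{\rho^{1-k}}{e\log\rho}\,\|y\|_0
$$
for $k=1,\dots,N$. The case $k=1$ gives (ii). Since $\sum_{i<k}|y_i|\le N\delta^{2-k}\|y\|_1$, we also have (iii), with $\Lambda=N$.
\end{ex}

\begin{thm}\label{lower}
Let $0<\gamma<\gamma_s$. For suitable $N$, $\rho$, and $\delta$, the pair $(C_0,C_1)\in\cP_s$ and the point $x$ constructed above satisfy
\begin{equation}\label{major}
K(t,x)\le\sum_{k=1}^N\psi_{\alpha_k,\beta_k}(t)
\end{equation}
for all $t>0$, but
\begin{equation}\label{notin}
x\notin\gamma\sum_{k=1}^N(\alpha_kC_0\cap\beta_kC_1).
\end{equation}
Consequently, $\gamma(C_0,C_1)\ge\gamma$.
\end{thm}

\begin{proof}
We have $\alpha_1=\rho$ and $\alpha_k=\rho^{k-1}(\rho-1)$ for $k\ge2$. Since $\delta\le\min\{1,\rho-1\}$, the ratios $\alpha_k/\beta_k$ increase with $k$. Given $t>0$, let $i$ be the number of these ratios that are at most $t$. By (i),
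$$
\sum_{k=1}^N\psi_{\alpha_k,\beta_k}(t)=a_i+t\sum_{k>i}\beta_k\ge a_i+tb_i\ge K(t,x).
$$
This proves \eqref{major}.

Suppose that $x=x_1+\cdots+x_N$, where $\|x_k\|_0\le\gamma\alpha_k$ and $\|x_k\|_1\le\gamma\beta_k$. Apply (ii) to $x_1$ and (iii) to $x_k$ for $k\ge2$. We find that
$$
1=\frac{\ell(x)}N\le\gamma\left(\frac{\rho}{N\log\rho}+\frac{\rho-1}{\gamma_s\log\rho}+\Lambda\delta\right).
$$
If we choose first $\rho$ close to $1$, then $N$ large, and finally $\delta$ small, the right-hand side is as close as we wish to $\gamma/\gamma_s<1$. This contradiction proves \eqref{notin}.

By Lemma~\ref{dict} and \eqref{notin}, there is no decomposition $x=\sum_kx_k$ with $K(t,x_k)\le\gamma\psi_{\alpha_k,\beta_k}(t)$ for all $k$ and $t$. In view of \eqref{major}, this yields $\gamma(C_0,C_1)\ge\gamma$.
\end{proof}

\section{The best constants}\label{Best}

\begin{thm}\label{main}
Every Banach couple satisfies
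$$
\gamma(A_0,A_1)\le\gamma_1=3.5911\ldots,
$$
and every couple of Banach function lattices on the same measure space satisfies
$$
\gamma(A_0,A_1)\le e.
$$
In each class, the bound is the supremum of the constants of the finite-dimensional couples, and it is attained by some couple.
\end{thm}

\begin{proof}
The inequalities follow from Theorem~\ref{upper} and the remarks on Banach couples in Section~\ref{prelim}. For $s=1$ and $s=0$, the gauges in Examples~\ref{exone} and~\ref{extwo} are norms and lattice norms, respectively. Thus Theorem~\ref{lower} provides finite-dimensional couples $(A_0^{(m)},A_1^{(m)})$, $m\in\N$, in the relevant class, whose constants tend to $\gamma_s$.

For $i=0,1$, let $A_i$ be the $\ell_1$ direct sum of the spaces $A_i^{(m)}$. Both sums embed continuously in the product of the underlying finite-dimensional spaces, and they are Banach function lattices when $s=0$. The inclusion of the $m$th summand and the projection onto it have norm $1$ for $i=0$ and for $i=1$, so they do not increase the $K$-functional. Hence $\gamma(A_0,A_1)\ge\gamma(A_0^{(m)},A_1^{(m)})$ for all $m$, and $\gamma(A_0,A_1)=\gamma_s$.
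\end{proof}

The proof of Theorem~\ref{upper} turns any constant valid in Theorem~\ref{fund} into the same constant for $K$-divisibility. Therefore $\gamma_s$ is also the best constant in Theorem~\ref{fund}. We now return to convex bodies.

\begin{thm}\label{bodies}
Let $C_0,C_1\in\Koo$, and suppose either that $s\ge1$ and $-C_i\subset sC_i$ for $i=0,1$, or that $s=0$ and both bodies are $1$-unconditional. If $M_1,\dots,M_m$ are nonempty subsets of $[0,\infty)^2$, then
\begin{equation}\label{almostadd}
\sum_{j=1}^m\left(C_0\sqcap_{M_j}C_1\right)\subset C_0\sqcap_{M_1+\cdots+M_m}C_1\subset\gamma_s\sum_{j=1}^m\left(C_0\sqcap_{M_j}C_1\right).
\end{equation}
For each $s$, the constant $\gamma_s$ is the least one for which this holds for all $m$ and $n$.
\end{thm}

\begin{proof}
The left-hand inclusion follows from $aC_i+a'C_i=(a+a')C_i$ for $a,a'\ge0$. Let $x$ belong to the middle set. By Lemma~\ref{dict}, $K(t,x)\le\sum_j\omega_{M_j}(t)$ for all $t>0$. Theorem~\ref{upper} and another application of Lemma~\ref{dict} show that
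$$
x/\gamma\in\sum_{j=1}^m\left(C_0\sqcap_{M_j}C_1\right)
$$
for each $\gamma>\gamma_s$. This Minkowski sum is compact, so we may let $\gamma\to\gamma_s$. The constant is optimal by Theorem~\ref{lower} and Lemma~\ref{dict}, with $M_k=\{(\alpha_k,0),(0,\beta_k)\}$.
\end{proof}

Taking $M_j=\{(\alpha_j,0),(0,\beta_j)\}$ in \eqref{almostadd}, we obtain the following reverse distributive law.

\begin{cor}
Let $C_0$, $C_1$, and $s$ be as in Theorem~\ref{bodies}, and let $\alpha_j,\beta_j>0$ for $j=1,\dots,m$. Then
$$
\bigcap_{S\subset\{1,\dots,m\}}\Bigl(\sum_{j\in S}\alpha_jC_0+\sum_{j\notin S}\beta_jC_1\Bigr)\subset\gamma_s\sum_{j=1}^m(\alpha_jC_0\cap\beta_jC_1).
$$
No smaller constant is valid for all $m$ and $n$.
\end{cor}

Finally, since the decomposition is governed by coefficient sets alone, it controls all Orlicz sums at once.

\begin{cor}
Let $C_0$, $C_1$, and $s$ be as in Theorem~\ref{bodies}, and let $D_0,D_1\in\mathcal{K}^d_{oo}$. Suppose that $x\in\R^n$ and $v_1,\dots,v_m\in\R^d$ satisfy $K(t,x)\le\sum_jK(t,v_j)$ for all $t>0$, where the two sides refer to $(C_0,C_1)$ and $(D_0,D_1)$, respectively. Then $x=x_1+\cdots+x_m$, where
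$$
v_j\in aD_0+_\varphi bD_1\quad\Longrightarrow\quad x_j\in\gamma_s\left(aC_0+_\varphi bC_1\right)
$$
for all $j$, all $a,b>0$, and all $\varphi$ as in Section~\ref{Madd}.
\end{cor}

\begin{proof}
Let $M_j=\Gamma(v_j)$, so that $\omega_{M_j}=K(\cdot,v_j)$. By Lemma~\ref{dict}, \eqref{almostadd}, and \eqref{meets}, we have $x=\sum_jx_j$, where $\Gamma(v_j)\subset\Gamma(x_j/\gamma_s)$. By \eqref{OrlM} and \eqref{meets}, a point lies in the Orlicz sum in question precisely when its coefficient set meets $\{(ap,bq):(p,q)\in M_\varphi\}$. The implication follows.
\end{proof}

\end{document}
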